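\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\M}{\mathscr M}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{On retractions and the van Kampen condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garner and Lack showed that if pushouts along monomorphisms exist, are stable
under pullback, and are themselves pullbacks, then they are van Kampen. We give
a short proof, in which the comparison map of a cube and an identity map are
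exhibited as two pushouts of a single monomorphism. The same argument leads to
their characterization and embedding theorems for pushouts along regular
monomorphisms.
\end{abstract}

\section{Introduction}

In \cite{adh,qadh}, Lack and Soboci\'nski introduced adhesive and
quasiadhesive categories as settings for graph rewriting. Both notions rest on
a condition about commutative cubes
\begin{equation}\label{cube}
\vcenter{\hbox{\xymatrix @R1pc @C1pc {
& C' \ar[dl]_{m'} \ar'[d][dd]_c \ar[rr]^{f'} && B' \ar[dl]^{n'} \ar[dd]^{b} \\
A' \ar[dd]_{a} \ar[rr]^(0.7){g'} && D' \ar[dd]^(0.7){d} \\
& C \ar'[r][rr]^(0.5){f} \ar[dl]_{m} && B \ar[dl]^{n} \\
A \ar[rr]_{g} & & D }}}
\end{equation}
whose bottom face is a given pushout and whose left and back faces are
pullbacks. The pushout is \emph{stable} if, in every such cube, the top face is
a pushout whenever the front and right faces are pullbacks. It is
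\emph{van Kampen} if the converse implication holds as well. Garner and Lack
\cite{GL} found that, for pushouts along monomorphisms, this converse can be
traded for a condition which involves no cubes. The purpose of this paper is to
give a simpler proof of their result and of its three companions. We use their
terminology, in which ``rm-adhesive'' replaces the older ``quasiadhesive''.

\begin{definition}
Let $\C$ have pullbacks. It is
\begin{enumerate}[(i)]
\item \emph{adhesive} when pushouts along monomorphisms exist and are van Kampen;
\item \emph{rm-adhesive} when pushouts along regular monomorphisms exist and are
van Kampen;
\item \emph{rm-quasiadhesive} when pushouts along regular monomorphisms exist,
are stable, and are pullbacks.
\end{enumerate}
\end{definition}

The four theorems below are those of \cite{GL}. The first is the principal one,
and appears here as Theorem~\ref{thmA}.

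\subsection*{Theorem~A}
For a category with pullbacks, adhesivity is equivalent to the requirement that
pushouts along monomorphisms exist, be stable, and be pullbacks.

\medskip

The difficulty lies in the front face of \eqref{cube}. The proof in \cite{GL}
first shows that a certain square of kernel pairs is a pushout. It then makes
three applications of a special cancellation lemma for pullbacks, the last of
which requires a second cube. Castelnovo and Miculan \cite{CM} generalize this
approach to $\mathcal M,\mathcal N$-adhesive categories. There is also an
indirect proof, noted in \cite{lex}: one embeds the category in a topos as in
\cite{emb}, and appeals to the theorem that toposes are adhesive
\cite{topos,emb}.

Our argument needs neither the cancellation lemma nor the second cube nor an
embedding. The object $A\times_D A'$ has two evident subobjects, $A'$ and
$A\times_D C'$; let $k$ be the inclusion of their union. Their intersection is
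$C'$, and $A\times_D C'$ retracts onto it in two ways, one coming from the
bottom face and one from the top. The first retraction exhibits the identity of
$A'$ as a pushout of $k$, so $k$ is invertible. The second exhibits the
comparison map $A'\to A\times_D D'$ as a pushout of $k$, so this map too is
invertible, and the front face is a pullback.

The two lemmas that this uses have known sources. Lemma~\ref{union}, on
effective unions, is due to \cite{qadh} for adhesive categories and to
\cite[Proposition~2.4]{GL} under the weaker hypotheses. The diagram in
Lemma~\ref{retraction} occurs, for one particular retraction, in \cite{emb} and
\cite[Lemma~2.5]{GL}; the latter traces the argument to \cite{topos}. The new
step is to use that diagram a second time, with a different retraction.

All that the argument asks of $k$ is that pushouts along it be pullbacks. It
therefore also gives one half of the next result, which is Theorem~\ref{thmB}
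below.

\subsection*{Theorem~B}
The rm-adhesive categories are exactly the rm-quasiadhesive ones in which the
union of any two regular subobjects is regular.

\medskip

For the other half, \cite{GL} quotes a theorem of Johnstone, Lack and
Soboci\'nski \cite{JLS}. We derive that theorem from Lemma~\ref{retraction} too.

In the last two results, $\C$ is a small category having pullbacks and pushouts
along regular monomorphisms. An \emph{embedding} of $\C$ is a full and faithful
functor which preserves both.

\subsection*{Theorem~C}
Such a $\C$ admits an embedding into a topos if and only if it is rm-adhesive.

\subsection*{Theorem~D}
Such a $\C$ admits an embedding into a quasitopos if and only if it is
rm-quasiadhesive.

\medskip

These are proved together in Corollary~\ref{thmCD}, by the sheaf-theoretic
method of \cite{emb,GL}. The saving here is that Theorem~D no longer requires
the stable factorization of a union into an epimorphism and a regular
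monomorphism \cite[Proposition~4.4]{GL}.

Section~\ref{sect:unions} contains the two lemmas, and Section~\ref{sect:VK}
the proofs of Theorems~A and~B. These two sections assume nothing beyond the
usual pasting laws for pullbacks and pushouts. Section~\ref{sect:emb} treats
embeddings, and quotes some standard facts about sites and quasitoposes.

\section{Unions and retractions}\label{sect:unions}

Let $\C$ be a category with pullbacks. Call a class $\M$ of monomorphisms
\emph{admissible} if it contains the split monomorphisms and is stable under
pullback, and if pushouts along its members exist, are stable, and are
pullbacks. We refer to these as \emph{$\M$-pushouts}. The cases to keep in mind
are the class of all monomorphisms, under the hypothesis of Theorem~A, and the
class of regular monomorphisms in an rm-quasiadhesive category. We fix an
admissible $\M$.

Two consequences of the definition will be used throughout. First, if an
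$\M$-pushout with vertex $D$ lies in a slice $\C/Z$, then any functor
$T\times_Z-$ takes it to a pushout, since the effect is to pull it back along
$T\times_Z D\to D$. Secondly, a member of $\M$ is a pullback of each of its
pushouts, and so
\begin{equation}\label{inv}
\text{a member of $\M$ which has an invertible pushout is itself invertible.}
\end{equation}

Let $u\colon U\to X$ and $v\colon V\to X$ belong to $\M$. Form the pullback on
the left and then the $\M$-pushout on the right,
$$\xymatrix{ I \ar[r]^s \ar[d]_t & V \ar[d]^v \\ U \ar[r]_u & X }
\qquad\qquad
\xymatrix{ I \ar[r]^s \ar[d]_t & V \ar[d]^{\bar v} \\ U \ar[r]_{\bar u} & P }$$
and let $k\colon P\to X$ be the map induced by $u$ and $v$.

\begin{lemma}\label{union}
The map $k$ is monic. It is the union of $u$ and $v$, and this union is
preserved by pullback.
\end{lemma}

\begin{proof}
Take products in $\C/X$, and apply $U\times-$ to the pushout. The map
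$U\times I\to U\times V$ is invertible, both objects being $I$; hence so is its
pushout $U\times U\to U\times P$. Since $U\times U=U$, the projection
$U\times P\to U$ is invertible. So is $V\times P\to V$, by symmetry, and so is
$I\times P\to I$, by pulling back. Now apply $-\times P$ to the pushout. The
result is a pushout which projects to the original one by isomorphisms at three
corners. Thus the fourth projection $P\times P\to P$ is invertible, and $k$ is
monic. The other claims follow from the universal property and the stability of
the pushout.
\end{proof}

We say that $\M$ is \emph{closed under unions} if $k$ always belongs to $\M$.
The next lemma does not assume this.

\begin{lemma}\label{retraction}
Let $r\colon V\to I$ be any retraction of $s$, and let the square on the left be
a pushout.
$$\xymatrix{ V \ar[r]^r \ar[d]_v & I \ar[d]^\ell \\ X \ar[r]_q & Y }
\qquad\qquad
\xymatrix{
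I \ar[r]^s \ar[d]_t & V \ar[r]^r \ar[d]_{\bar v} & I \ar[d]^t \\
U \ar[r]_{\bar u} & P \ar[r]^p \ar[d]_k & U \ar[d]^{qu} \\
& X \ar[r]_q & Y }$$
Then $qut=\ell$, and there is a map $p$ making all three squares on the right
pushouts. In particular, $qu$ is a pushout of $k$.
\end{lemma}

\begin{proof}
We have $qut=qvs=\ell rs=\ell$. Define $p$ by $p\bar u=1$ and $p\bar v=tr$. The
lower square commutes, since both of its composites restrict to $qu$ on $U$ and
to $\ell r$ on $V$. The upper rectangle has identities for its horizontal sides,
so it is a pushout; hence the upper right square is a pushout. The right-hand
rectangle is the given pushout; hence the lower square is a pushout.
\end{proof}

\section{The van Kampen condition}\label{sect:VK}

The map $k$ does not depend on the retraction in Lemma~\ref{retraction}. We now
exploit this by finding two retractions in the cube.

\begin{proposition}\label{key}
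In the cube \eqref{cube}, suppose that $m\in\M$, that the top and bottom faces
are pushouts, and that the left and back faces are pullbacks. Take products in
$\C/D$.
\begin{enumerate}[(i)]
\item The map $n$ is monic, and the right face is a pullback.
\item The maps $u=(a,1)\colon A'\to A\times A'$ and
$v=A\times m'\colon A\times C'\to A\times A'$ belong to $\M$. If $k$ is their
union, then both $1_{A'}$ and $(a,g')\colon A'\to A\times D'$ are pushouts of
$k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $m'$ is a pullback of $m$, the top and bottom faces are both
$\M$-pushouts. In particular the bottom face is a pullback, so $C=A\times B$.
Pasting it with the left face and with the back face gives isomorphisms
\begin{equation}\label{ident}
(fc,m')\colon C'\to B\times A', \qquad (mc,f')\colon C'\to A\times B',
\end{equation}
which we treat as identifications.

(i) The map $B\times m'$ is the pullback of $m'$ along the projection
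$B\times A'\to A'$. By \eqref{ident} this projection is the monomorphism $m'$
itself, so $B\times m'$ is invertible. Applying $B\times-$ to the top face, we
see that $B\times n'$ is invertible. For the cube whose vertical edges are
identities, this says that $B\times n\colon B\times B\to B$ is invertible, so
$n$ is monic. Therefore $(b,1)\colon B'\to B\times B'$ is invertible, and so is
its composite $(b,n')$ with $B\times n'$. Thus the right face is a pullback.

(ii) The map $u$ is a split monomorphism and $v$ is a pullback of $m'$, so both
are in $\M$. Write
$$V=A\times C'=A\times B\times A'=C\times A',$$
so that $v$ is equally $m\times A'$. The pullback of $v$ along $u$ is $m'$. So
the intersection of $u$ and $v$ is $C'$, included in $V$ by $s=(mc,fc,m')$.
Apply $-\times A'$ to the bottom face and $A\times-$ to the top face, to obtain
two pushouts of $v$:
$$\xymatrix@C=3pc{
V \ar[r]^-{f\times A'} \ar[d]_v & B\times A' \ar[d] \\
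A\times A' \ar[r]_-{\pi_2} & A' }
\qquad\qquad
\xymatrix@C=3pc{
V \ar[r]^-{A\times f'} \ar[d]_v & A\times B' \ar[d] \\
A\times A' \ar[r]_-{A\times g'} & A\times D'. }$$
The composites of the two upper maps with $s$ are the two identifications
\eqref{ident}, so each upper map is a retraction of $s$. By
Lemma~\ref{retraction}, both $\pi_2u=1_{A'}$ and $(A\times g')u=(a,g')$ are
pushouts of $k$.
\end{proof}

\begin{corollary}\label{VK}
If $\M$ is closed under unions, then $\M$-pushouts are van Kampen.
\end{corollary}

\begin{proof}
They are stable by assumption, so we need only consider a cube as in
Proposition~\ref{key}. Its right face is a pullback. The union $k$ lies in $\M$
and has an identity as a pushout, so it is invertible by \eqref{inv}. Hence its
pushout $(a,g')$ is invertible, which says that the front face is a pullback.
\end{proof}

\begin{theorem}\label{thmA}
A category with pullbacks is adhesive precisely when the class of all its
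monomorphisms is admissible.
\end{theorem}

\begin{proof}
If this class is admissible, it is closed under unions by Lemma~\ref{union}, and
Corollary~\ref{VK} applies. Conversely, a van Kampen pushout along a
monomorphism $m$ is stable by definition, and it is a pullback by the following
observation from \cite{adh}. In \eqref{cube}, take $m'$, $n'$, $c$ and $b$ to be
identities, with $f'=g'=f$, $a=m$ and $d=n$. The top face is a pushout, and the
left and back faces are pullbacks. So the front face, which is the given square,
is a pullback.
\end{proof}

This completes the proof of Theorem~A. For Theorem~B we need the converse of
Corollary~\ref{VK}, and for this we borrow a construction from \cite{JLS} and
\cite[Proposition~4.4]{GL}. Given $u\colon U\to X$ and $v\colon V\to X$ in $\M$,
let $i,j\colon X\to Q$ be the cokernel pair of $u$, with codiagonal
$e\colon Q\to X$. Form the pullback on the left and then the $\M$-pushout on the
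right:
\begin{equation}\label{coker}
\vcenter{\hbox{\xymatrix{ W \ar[r]^r \ar[d]_w & V \ar[d]^v \\ Q \ar[r]_e & X }}}
\qquad\qquad
\vcenter{\hbox{\xymatrix{ W \ar[r]^r \ar[d]_w & V \ar[d]^\ell \\ Q \ar[r]_q & Y. }}}
\end{equation}
The maps $e$ and $v$ induce $\bar e\colon Y\to X$, which is a common retraction
of $qi$ and $qj$. In particular $j$ and $qj$ belong to $\M$.

\begin{proposition}\label{converse}
If $\M$-pushouts are van Kampen, then $\M$ is closed under unions.
\end{proposition}

\begin{proof}
Given $u$ and $v$, form \eqref{coker}. Since $ej=1$, the pullback of $w$ along
$j$ is $v$, and $r$ is a retraction of the resulting map $V\to W$. So
Lemma~\ref{retraction} applies to the subobjects $j$ and $w$ of $Q$. If
$k'\colon P'\to Q$ is their union, the lemma supplies a commutative cube
$$\xymatrix @R1pc @C1pc {
& W \ar[dl] \ar@{=}'[d][dd] \ar[rr]^{r} && V \ar[dl]^{v} \ar@{=}[dd] \\
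P' \ar[dd]_{k'} \ar[rr]^(0.7){p} && X \ar[dd]^(0.7){qj} \\
& W \ar'[r][rr]^(0.5){r} \ar[dl]_{w} && V \ar[dl]^{\ell} \\
Q \ar[rr]_{q} & & Y }$$
whose top face is a pushout. The back face is trivially a pullback, and the left
face is one because $k'$ is monic. Hence the front face is a pullback, and
$k'\in\M$. Now pull back along $i$. This takes $w$ to $v$, since $ei=1$. It
takes $j$ to $u$, since the pushout defining $Q$ is a pullback. So it takes $k'$
to the union of $u$ and $v$, which therefore lies in $\M$.
\end{proof}

\begin{theorem}\label{thmB}
A category with pullbacks is rm-adhesive precisely when the class of its regular
monomorphisms is admissible and closed under unions.
\end{theorem}

\begin{proof}
Regular monomorphisms include the split ones and are stable under pullback. In
an rm-adhesive category they form an admissible class, by the observation in the
proof of Theorem~\ref{thmA}. Now apply Corollary~\ref{VK} and
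Proposition~\ref{converse}.
\end{proof}

\section{Embeddings}\label{sect:emb}

When $\M$ is not closed under unions, we cannot apply \eqref{inv} to the map $k$
of Proposition~\ref{key}. We can still apply it to the cokernel pair of $k$, and
this is enough for the embedding into a quasitopos.

\begin{lemma}\label{epi}
Let $u\colon U\to X$ and $v\colon V\to X$ belong to $\M$. If their union
$k\colon P\to X$ has an invertible pushout, then the pullbacks of $u$ and $v$
along any map $T\to X$ are jointly epic.
\end{lemma}

\begin{proof}
Form \eqref{coker}. By stability, $W$ is the cokernel pair of $s\colon I\to V$,
with codiagonal $r$. A map out of $Q$ is a pair of maps $z_1,z_2$ out of $X$
with $z_1u=z_2u$. It descends to $Y$, necessarily uniquely, exactly when its
restriction to $W$ factors through $r$; that is, when $z_1v=z_2v$. So $(qi,qj)$
is the universal pair of maps agreeing on both $U$ and $V$, and is the cokernel
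pair of $k$.

By hypothesis there is a map $h\colon X\to Z$ for which the rectangle
$$\xymatrix{
P \ar[r]^k \ar[d]_k & X \ar[r]^h \ar[d]^{qj} & Z \ar@{=}[d] \\
X \ar[r]_{qi} & Y \ar[r]_{h\bar e} & Z }$$
is a pushout. The left square is a pushout, so the right square is one. By
\eqref{inv}, $qj$ is invertible. Its inverse is $\bar e$, and so $qi=qj$.

The construction of $qi$ and $qj$ takes place in $\C/X$ and uses only pullbacks
and $\M$-pushouts, so it commutes with pullback along $T\to X$. Thus the
universal pair of maps out of $T$ agreeing on the pullbacks of $U$ and $V$ again
consists of two equal maps, as required.
\end{proof}

Now let $\C$ be small. We use the following standard facts. The sieves all of
whose pullbacks satisfy the sheaf condition for every representable form a
topology $J$, and the sieves all of whose pullbacks are jointly epic form a
topology $K\supseteq J$ \cite[II.2.2]{SGA4}. For any topologies $J\subseteq K$
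on a small category, the $K$-separated $J$-sheaves form a quasitopos, called a
Grothendieck quasitopos; see \cite{BP} or \cite[C2.2.13]{Elephant}.

\begin{theorem}\label{embed}
There is a full and faithful functor from $\C$ to a Grothendieck quasitopos
which preserves $\M$-pushouts and all limits that exist. If $\M$ is closed under
unions, there is such a functor to a Grothendieck topos.
\end{theorem}

\begin{proof}
Let $\E$ consist of the $K$-separated $J$-sheaves in the first case, and of all
$J$-sheaves in the second. In both cases $\E$ contains the representables, so
the Yoneda functor $\C\to\E$ is full and faithful and preserves limits. It
remains to show that each $F\in\E$ takes each $\M$-pushout to a pullback.

Label the pushout as in the bottom face of \eqref{cube}. By stability, $\{g,n\}$
is a $J$-cover. So it is enough to show that any $\alpha\in FA$ and
$\beta\in FB$ with the same restriction to $C$ form a matching family. They
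match on $A\times_D B=C$ by assumption, and on $B\times_D B$ because $n$ is
monic. We must check that the two restrictions of $\alpha$ to $A\times_D A$
agree.

Apply Proposition~\ref{key} to the cube whose vertical edges are identities.
Then $u$ is the diagonal of $A\times_D A$, and $v$ is the projection from
$A\times_D B\times_D A$. The two elements agree along $u$. They also agree along
$v$, where each becomes the restriction of $\beta$. Moreover the union $k$ of
$u$ and $v$ has an invertible pushout. In the first case, $\{u,v\}$ is therefore
a $K$-cover by Lemma~\ref{epi}. In the second, $k$ is invertible by \eqref{inv},
so $u$ and $v$ are the coprojections of an $\M$-pushout and form a $J$-cover.
Either way $F$ is separated for $\{u,v\}$, and the two elements are equal.
\end{proof}

For the converse directions, recall that in a quasitopos pushouts are stable,
and those along regular monomorphisms are pullbacks \cite[A2.6.2]{Elephant}. A
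topos is a quasitopos in which every monomorphism is regular, so it is adhesive
by Theorem~\ref{thmA}.

\begin{corollary}\label{thmCD}
Let $\C$ be small, with pullbacks and with pushouts along regular monomorphisms.
It has an embedding into a topos if and only if it is rm-adhesive, and into a
quasitopos if and only if it is rm-quasiadhesive.
\end{corollary}

\begin{proof}
To obtain the embeddings, apply Theorem~\ref{embed} to the class of regular
monomorphisms, using Theorem~\ref{thmB} in the rm-adhesive case.

Conversely, suppose that an embedding is given. A regular monomorphism of $\C$
is the equalizer of its cokernel pair $i,j$. As $i$ and $j$ have a common
retraction, this equalizer is the pullback of the split monomorphism $j$ along
$i$. So the embedding preserves regular monomorphisms. It preserves pullbacks
and pushouts along regular monomorphisms by definition, and it reflects
pullbacks and pushouts because it is full and faithful. In a cube \eqref{cube}
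whose left face is a pullback, $m'$ is regular whenever $m$ is. Hence each of
the properties of being a pullback, being stable, and being van Kampen passes
from the image of a pushout along a regular monomorphism back to the pushout
itself.
\end{proof}

\end{document}
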